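\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\QED}{\hfill $\Box$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\begin{center}
{\Large\bf The Hurwitz problem for abelian $p$-groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1em}

{\small \begin{center}{\bf Abstract}\end{center}

We determine the genera of the compact Riemann surfaces on which a given finite abelian $p$-group acts, for every prime $p$ and without any condition on the invariants of the group. Our main result is an explicit formula for the stable upper genus. It contains the formulae of Talu for `small' invariants and of M\"uller and Sarkar for `large' invariants. We deduce a classification of the abelian $p$-groups without spectral gap. We also compute the least reduced genus in each residue class from the $p$-adic digits of the class, which answers a question of Chen and Li.

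Mathematics Subject Classification (MSC2020): 20H10; 11D07, 20K01, 30F35, 57M60.
}

\tableofcontents

\section{\bf Introduction}

\subsection{Genus spectra}
The {\bf genus spectrum} $\mathrm{sp}(G)$ of a finite group $G$ consists of the genera $g\geq 0$ of the compact Riemann surfaces admitting a faithful holomorphic action of $G$. Finding it is known as the {\bf Hurwitz problem}. Throughout, $p$ is a prime and
$$ G\cong\Z_p^{r_1}\oplus\Z_{p^2}^{r_2}\oplus\cdots\oplus\Z_{p^e}^{r_e},
\qquad e\geq 1,\quad r_e\geq 1 .$$
We write $|G|=p^{e+\delta}$ and $s_i:=1+\sum_{j=i}^e r_j$. As in \cite{ms}, we work with the {\bf reduced spectrum}
$\mathrm{sp}_0(G):=\{(g-1)/p^\delta : g\in\mathrm{sp}(G)\}$.

Put $\epsilon:=2$ if $p=2$ and $r_e\geq 2$, and $\epsilon:=1$ otherwise. By Kulkarni \cite{kul}, the set $\mathrm{sp}_0(G)$ lies in $\frac1\epsilon\Z$ and contains all large elements of $\frac1\epsilon\Z$. It is therefore described by three data: its minimum $\mu_0(G)$; the {\bf reduced stable upper genus} $\sigma_0(G)$, which is the least $\sigma$ with $\sigma+\frac1\epsilon\N_0\subseteq\mathrm{sp}_0(G)$; and the {\bf reduced spectral gap}, formed by the elements of $\frac1\epsilon\Z\setminus\mathrm{sp}_0(G)$ between these two numbers.

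The minimum is well understood \cite{har,mac,ms}. Formulae for $\sigma_0(G)$ have been found for special classes of groups. Kulkarni and Maclachlan \cite{km} treat cyclic groups, and Maclachlan and Talu \cite{mt} study the case $\delta\leq 2$. Talu \cite{tal} treats odd $p$ and `small' invariants, meaning $s_i\leq (e-i+1)(p-1)$ for all $i$. M\"uller and Sarkar \cite[Thm.6.2]{ms} treat `large' invariants, meaning $r_i\geq p-1$ for $i<e$ and $r_e\geq\max\{p-2,1\}$. For these they prove
$$ \mu_0(G)=\sigma_0(G)=-p^e+\frac{p-1}{2}\cdot\sum_{i=1}^e s_ip^{e-i} .$$

\subsection{Our results}
We remove all hypotheses on $G$. The paper is arranged as follows.

{\bf Sections \ref{presec} and \ref{combsec}:}
We recall the arithmetic description of the signatures of $G$ from \cite{tal,ms}, and show that the resulting diophantine problem is solved by a greedy procedure.

{\bf Section \ref{specsec}:}
In (\ref{specthm}) we obtain the entire spectrum. The least element of each residue class is the minimum of at most $e+1$ numbers, each read off from the digits of the class in at most $e$ steps.

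{\bf Section \ref{mainsec}:}
We determine $\sigma_0(G)$. For odd primes the result is the following, where
$\rho_i(\un b):=b_e+\sum_{j=i}^{e-1}(b_j-b_{j+1})p^{e-j}$.

\subsection*{Main Theorem (\ref{oddthm})}
Let $p$ be odd and $b_e:=\max\{s_e,p-1\}$. For $i=e-1,\dotsc,1$ let $b_i$ be the least integer $\geq s_i$ such that $\rho_i(\un b)\geq (p-1)p^{e-i}$ or $\rho_i(\un b)=(p-1)p^{e-i}-2$. Then
$$ \sigma_0(G)=-p^e+\frac{p-1}{2}\cdot\sum_{i=1}^e b_ip^{e-i}-\theta ,$$
where $\theta=1$ if $r_e\geq p-2$ and $\rho_j(\un s)=p^{e-j+1}-2$ for some $j$, and $\theta=0$ otherwise.

\medskip
Each $b_i$ is found by a single division with remainder. The formula for $p=2$ is of the same kind and is given in (\ref{twothm}).

{\bf Sections \ref{gapsec} and \ref{exsec}:}
In (\ref{gapthm}) we decide, by inequalities in $r_1,\dotsc,r_e$, exactly when $\mu_0(G)=\sigma_0(G)$. We close with examples.

The closest earlier work on arbitrary invariants is that of Chen and Li \cite{cl}, for odd $p$. They describe $\mathrm{sp}_0(G)$ by a function $\lambda$ on the residues modulo $p^e$, defined as a minimum over certain finite sumsets. They express $\sigma_0(G)$, and the absence of a gap, in terms of all $p^e$ values of $\lambda$ \cite[Thm.1.4, Cor.1.6]{cl}. With a complete solution of the Hurwitz problem in view, they ask for a useful formula for $\lambda$ \cite[Problem 1.7]{cl}. Theorem (\ref{specthm}) provides one and covers $p=2$ as well. Our formula for $\sigma_0(G)$ and our gap criterion require no search over residues.

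\subsection{The method}
We encode signatures by non-increasing sequences, as in the theory of `mainline integers' of \cite{ms}. The sequence $\un b$ above is a sharp substitute for the enveloping sequence of \cite[Sect.3]{ms}. The use of $p$-adic digits goes back to the cyclic case \cite{km}, and listing a set by its least elements in residue classes is the familiar device of Ap\'ery sets. The new point is that the entries of a sequence can be chosen greedily, and that the fibres of a greedy step are known exactly. This lets us follow the largest non-genus from $pG$ to $G$.

\section{\bf Groups acting on Riemann surfaces}\label{presec}

\subsection{Notation}
Let $q_i:=p^{e-i+1}$ for $1\leq i\leq e+1$, and $\Delta_i:=q_i-q_{i+1}=(p-1)q_{i+1}$ for $i\leq e$. Let $s_{e+1}:=1$ and $v_i:=2\lfloor s_i/2\rfloor$. For $\un b\in\Z^e$ put $w_i(\un b):=\sum_{j=i}^e\Delta_jb_j$. Then $\rho_e(\un b)=b_e$, and
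\begin{equation}\label{rho}
\rho_i(\un b)=b_iq_i-w_i(\un b),\qquad
\rho_i(\un b)=(b_i-b_{i+1})q_{i+1}+\rho_{i+1}(\un b)\quad(i<e).
\end{equation}
We abbreviate $\rho_i:=\rho_i(\un s)=1+\sum_{j=i}^e r_jp^{e-j}$. Modulo $2$ we have $\rho_i(\un b)\equiv b_i$ for odd $p$, and $\rho_i(\un b)\equiv b_e$ for $p=2$.

The {\bf weight} of a sequence $(a_i,\dotsc,a_{e+1})$ is
\begin{equation}\label{weight}
a_{e+1}+\sum_{j=i}^e\Delta_ja_j=a_iq_i-\sum_{j=i}^e(a_j-a_{j+1})q_{j+1}.
\end{equation}
A non-increasing integer sequence $(a_1,\dotsc,a_{e+1})$ is {\bf admissible of type $f$}, where $0\leq f\leq e$, if the following conditions hold:
\begin{itemize}
\item $a_i\geq s_i$ for $i\leq f$;
\item $a_{f+1}=\cdots=a_{e+1}$, and this number is even and at least $v_{f+1}$;
\item if $f\geq 1$ then $a_f-a_{f+1}\geq 2$, and $a_f$ is even in case $p=s_f=2$.
\end{itemize}
Such a sequence stands for an action with orbit genus $a_{e+1}/2$ and $a_i-a_{i+1}$ branch points of order $p^i$. Let $\W$ be the set of weights of admissible sequences. The only geometric input we need is the following theorem, due to Talu \cite{tal} for odd $p$ and proved for all primes in \cite[(4.4), (4.5), (5.1), (5.2)]{ms}.

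\subsection{Theorem}\label{taluthm}
We have $\mathrm{sp}_0(G)=\{\frac12M-p^e : M\in\W\}$. \QED

\medskip
Odd weights occur only if $\epsilon=2$, and only in type $e$. The next statement is a form of \cite[Thm.5.5]{ms}; we include the short argument.

\subsection{Proposition}\label{minprop}
Let $m:=w_1(\un s)$, and let $D$ be the largest among $0$ and the numbers $q_j-\rho_j$ with $j\leq e$ and $s_j$ odd. Then $\min\W=m-D$.

\subsection*{Proof}
The least weight of type $e$ is $m$. A weight of type $j-1<e$ is at least
$\sum_{i<j}\Delta_is_i+v_jq_j=m+\rho_j-(s_j-v_j)q_j$.
Let $s_j$ be odd. If $j=1$ or $r_{j-1}>0$, this bound is attained by $(s_1,\dotsc,s_{j-1},v_j,\dotsc,v_j)$. Otherwise $s_{j-1}$ is odd and $q_{j-1}-\rho_{j-1}>q_j-\rho_j$, so $j$ does not afford $D$. \QED

\section{\bf Greedy sequences}\label{combsec}

\subsection{The setting}\label{setting}
In this section we fix integers $c_1\geq\cdots\geq c_e\geq 2$ and an even integer $t\geq 0$. Let $\eta:=0$ for odd $p$, and for $p=2$ let $\eta\in\{0,1\}$ be the parity of $c_e$. The letter $M$ denotes elements of $\eta+2\Z$.

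For $i\leq e$, call a non-increasing sequence $(a_i,\dotsc,a_{e+1})$ {\bf good} if $a_j\geq c_j$ for $j\leq e$, the entry $a_{e+1}\geq t$ is even, $a_e-a_{e+1}\geq 2$, and $a_e\equiv\eta\pmod 2$ in case $p=2$. Let $P_i\subseteq\eta+2\Z$ be the set of their weights. The other elements of $\eta+2\Z$ are the {\bf holes} of $P_i$. Put $P_{e+1}:=t+2\N_0$.

Let $\chi(A):=2$ if $p=2$ and $A\not\equiv\eta\pmod 2$, and $\chi(A):=0$ otherwise. For $i\leq e$ define
\begin{align*}
\tau_i(A)&:=Aq_i-2-\eta-\chi(A), &
\ell_i(M)&:=\min\{A\in\Z : M\leq\tau_i(A)\},\\
\alpha_i(M)&:=\max\{c_i,\ell_i(M)\}, &
\Phi_i(M)&:=M-\Delta_i\alpha_i(M).
\end{align*}
The functions $\tau_i$ and $\ell_i$ are non-decreasing, and $\tau_i(A)=\Delta_iA+\tau_{i+1}(A)$ for $i<e$.

The {\bf remainders} of $M$ are $M_1:=M$ and $M_{i+1}:=\Phi_i(M_i)$, and its {\bf greedy entries} are the numbers $\alpha_i(M_i)$. Note that $M_i\equiv M_j\pmod{q_j}$ for $i\leq j$.

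\subsection{Proposition}\label{greedyprop}
{\bf a)} The greedy entries of $M$ are non-increasing.

{\bf b)} For $i\leq e$ we have $M\in P_i$ if and only if $\Phi_i(M)\in P_{i+1}$.

\subsection*{Proof}
Put $A:=\alpha_i(M)$.

{\bf a)} Let $i<e$. From $M\leq\tau_i(A)$ we get $\Phi_i(M)\leq\tau_{i+1}(A)$. As also $c_{i+1}\leq A$, we have $\alpha_{i+1}(\Phi_i(M))\leq A$.

{\bf b)} Let $(a_i,\dotsc,a_{e+1})$ be good of weight $M$. By \eqref{weight} we have $a_iq_i-M\geq a_e-a_{e+1}\geq 2+\eta$. If $\chi(a_i)=2$, then $a_i\neq a_e$, so the sum in \eqref{weight} has a further term of size at least $2$. Thus $M\leq\tau_i(a_i)$, and $a_i\geq A$.

For $i<e$ we have $\Delta_i=p\Delta_{i+1}$. Hence adding $p(a_i-A)$ to the first entry of $(a_{i+1},\dotsc,a_{e+1})$ gives a good sequence of weight $\Phi_i(M)$. For $i=e$ we have $\Phi_e(M)\geq a_{e+1}\geq t$, and $\Phi_e(M)$ is even. This is clear for odd $p$. For $p=2$ we have $\tau_e(B)=\tau_e(B-1)$ whenever $B\not\equiv\eta$, so $\ell_e(M)\equiv A\equiv\eta\pmod 2$.

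Conversely, let $\Phi_i(M)\in P_{i+1}$. We show by descending induction that $M$ is the weight of a good sequence starting with $A$. For $i=e$ we have $\Phi_e(M)\leq\tau_e(A)-\Delta_eA\leq A-2$, so $(A,\Phi_e(M))$ is good. For $i<e$, the number $\Phi_i(M)$ is by induction the weight of a good sequence starting with $\alpha_{i+1}(\Phi_i(M))$. By a) we may put $A$ in front of it. \QED

\subsection{Proposition}\label{fibreprop}
For $i<e$, the fibre $\Phi_i^{-1}(M)$ consists of the numbers $M+\Delta_iA$ with
$$ \max\{c_i,\ell_{i+1}(M)\}\leq A\leq\max\{c_i,\ell_{i+1}(M+\Delta_i)\} .$$
Its largest element $\Psi_i(M)$ is a strictly increasing function of $M$.

\subsection*{Proof}
We have $\alpha_i(M+\Delta_iA)\leq A$ if and only if $A\geq c_i$ and $M\leq\tau_{i+1}(A)$. Given this, equality holds if and only if $A=c_i$ or $M+\Delta_iA>\tau_i(A-1)$. The last inequality says $M+\Delta_i>\tau_{i+1}(A-1)$, that is $A\leq\ell_{i+1}(M+\Delta_i)$. Monotonicity of $\Psi_i$ follows from that of $\ell_{i+1}$. \QED

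\subsection{Theorem}\label{digitthm}
Let $N=\sum_{i=1}^e d_iq_{i+1}$, where $0\leq d_i<p$ for $i<e$, and $2\leq d_e\leq p+1$, with $d_e=2+\eta$ if $p=2$. Put $t_{e+1}:=t$, and for $i=e,\dotsc,1$ let
$$ u_i:=t_{i+1}+d_i,\qquad
t_i:=\max\left\{u_i',\ \left\lceil\frac{u_i+(p-1)c_i}{p}\right\rceil\right\}. $$
Here $u_i':=u_i+1$ if $\chi(u_i)=2$ and $d_j=0$ for all $i\leq j<e$, and $u_i':=u_i$ otherwise; in particular $u_i'=u_i$ for odd $p$. Then $M=yp^e-N\in\eta+2\Z$ lies in $P_1$ if and only if $y\geq t_1$.

\subsection*{Proof}
Let $N_i:=\sum_{j\geq i}d_jq_{j+1}$ and write $M_i=y_iq_i-N_i$. Thus $y_1=y$ and $y_{e+1}=M_{e+1}$. For $i\leq e$ we have $2+\eta\leq N_i\leq q_i+1$. Hence $\ell_i(M_i)=y_i$, unless $N_i=2+\eta$ and $\chi(y_i)=2$, in which case $\ell_i(M_i)=y_i+1$. Now
$$ y_{i+1}=py_i-(p-1)\max\{c_i,\ell_i(M_i)\}-d_i .$$
So $y_{i+1}\geq t_{i+1}$ holds if and only if both $py_i-(p-1)c_i\geq u_i$ and $py_i-(p-1)\ell_i(M_i)\geq u_i$. The second condition is equivalent to $y_i\geq u_i'$. Hence $y_{i+1}\geq t_{i+1}$ if and only if $y_i\geq t_i$, and the claim follows from (\ref{greedyprop}). \QED

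\subsection{Largest holes}\label{holes}
Let $t=0$. We record three facts.

{\bf i)} The largest hole of $P_e$ is $(p-1)b_e-2$, where $b_e:=\max\{c_e,p-1\}$.

For $p=2$ this holds since $(M,0)$ is good for $M\geq c_e$. For odd $p$, any $M\geq(p-1)b_e$ equals $(p-1)a+u$ with $a\geq b_e$ and $0\leq u\leq p-3$, and $(a,u)$ is good. If a good pair $(a,u)$ had weight $(p-1)b_e-2$, then $u\equiv-2\pmod{p-1}$. This forces $a\geq u+2\geq p-1$, so $a\geq b_e$, which is impossible.

{\bf ii)} Suppose that $F_i=\Psi_i(F_{i+1})$. By (\ref{fibreprop}), if $M_{i+1}\leq F_{i+1}$ then $M_i\leq F_i$. By (\ref{greedyprop}), if $F_{i+1}$ is the largest hole of $P_{i+1}$, then $F_i$ is the largest hole of $P_i$.

{\bf iii)} Let $\un b\in\Z^e$ satisfy $\chi(b_e)=0$. Let $\vartheta\in\{0,2\}$ and $F_i:=w_i(\un b)-2-\vartheta$. For $i<e$ we have $F_i=\Psi_i(F_{i+1})$ if and only if, given $b_{i+1},\dotsc,b_e$, the entry $b_i$ is the least integer $\geq c_i$ satisfying
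$$ \rho_i(\un b)+\vartheta\geq\Delta_i+\chi(b_i). \leqno(\ast_\vartheta) $$
We then say that $b_i$ {\bf follows the rule} $(\ast_\vartheta)$.

Indeed, $F_{i+1}=b_iq_{i+1}-\rho_i(\un b)-2-\vartheta$. So $b_i\geq\ell_{i+1}(F_{i+1}+\Delta_i)$ means $\rho_i(\un b)+\vartheta\geq\Delta_i+\chi(b_i)+\eta$. The summand $\eta$ may be dropped, since for $\eta=1$ the left side is odd and $\Delta_i+\chi(b_i)$ is even.

\section{\bf The spectrum}\label{specsec}

\subsection{Theorem}\label{specthm}
Let $0\leq x<p^e$. For each $1\leq f\leq e$ with $p^{e-f}\mid x$, choose the unique digits $0\leq d_1,\dotsc,d_{f-1}<p$ and $2\leq d_f\leq p+1$ such that
$$ x\equiv\sum_{i=1}^f d_ip^{e-i}\pmod{p^e} .$$
For odd $p$ let $c_i:=s_i$. For $p=2$ let $c_f\in\{s_f,s_f+1\}$ have the parity of $d_f$, let $c_i:=\max\{s_i,c_f\}$ for $i<f$, and discard $f$ if $s_f=2$ and $d_f=3$. Compute $t_1$ as in (\ref{digitthm}), with $f$ in place of $e$ and with $t=v_{f+1}$. Let
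$$ \omega_f(x):=t_1p^e-\sum_{i=1}^f d_ip^{e-i}, $$
increased by $p^e$ if both $p$ and this number are odd. For $x=0$ let also $\omega_0(0):=v_1p^e$. Let $\omega(x)$ be the least of the numbers so defined. Then
$$ \W\cap(-x+p^e\Z)=\omega(x)+\mathrm{lcm}(2,p^e)\cdot\N_0 .$$
No number is defined precisely if $p=2$, $r_e=1$ and $x$ is odd, and then the intersection is empty.

\subsection*{Proof}
The weight of an admissible sequence of type $f\geq 1$ equals
$$ p^{e-f}\cdot\Big(a_{f+1}+(p-1)\sum_{i=1}^f a_ip^{f-i}\Big) .$$
For $p=2$ the second factor has the parity of $a_f$. So if the weight is congruent to $-x$, then $a_f\equiv d_f\pmod 2$, and the bounds $s_i$ may be replaced by $c_i$. Thus for every $p$ the possible second factors are the elements of the set $P_1$ for the data $(c_1,\dotsc,c_f)$ and $t=v_{f+1}$. By (\ref{digitthm}), the weights of type $f$ congruent to $-x$ form the set $\omega_f(x)+\mathrm{lcm}(2,p^e)\N_0$.

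The weights of type $0$ are the numbers $np^e$ with $n\geq v_1$ even. For $p=2$, the intermediate numbers $(n+1)2^e$ are the weights of the admissible sequences $(n+2,n,\dotsc,n)$. \QED

\medskip
Hence $\gamma\in\frac1\epsilon\Z$ is a reduced genus if and only if $2(\gamma+p^e)\geq\omega(x)$, where $x\equiv-2\gamma\pmod{p^e}$. This determines the spectral gap. For odd $p$, the function of \cite{cl} is $\lambda(x)=\omega(x)-(s_1+1)p^e$.

\subsection{Critical indices}\label{critical}
For $p=2$ and $\eta\in\{0,1\}$, let $s_e^\eta\in\{s_e,s_e+1\}$ have parity $\eta$, and put $s_i^\eta:=\max\{s_i,s_e^\eta\}$. Unless stated otherwise, we now apply Section \ref{combsec} with $t=0$, taking $\un c=\un s$ for odd $p$ and $\un c=\un s^0$ for $p=2$. Then $P_1$ is the set of even weights of type $e$.

We call $j\leq e$ {\bf critical} for an even integer $M$ if $q_j\mid M_j$ and $M_j\geq v_jq_j$. The next lemma shows that the remainders also control the types $f<e$.

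\subsection{Lemma}\label{critlem}
Let $M$ be even, with greedy entries $a_1,\dotsc,a_e$.

{\bf a)} If $M$ is a weight of type $f<e$, then $f+1$ is critical for $M$. If moreover $f\geq 1$, then $M_f\geq v_{f+1}q_f+2\Delta_f$.

{\bf b)} Let $M_j=nq_j$ with $n\geq v_j$ even. If $j>1$, assume that $a_{j-1}\geq n+2$, and that $a_{j-1}$ is even in case $p=s_{j-1}=2$. Then $M\in\W$.

\subsection*{Proof}
{\bf a)} This is clear for $f=0$. Let $f\geq 1$, and let $n\geq v_{f+1}$ be the last entry of the admissible sequence. We claim that for $i\leq f$ the remainder $M_i$ is the weight of a non-increasing sequence $(y_i,\dotsc,y_f,n,\dotsc,n)$ with $y_l\geq s_l$ and $y_f\geq n+2$. This holds for $i=1$.

Suppose it holds for $i$. Then $y_i\geq n+2\geq s_e+1$, so $y_i\geq c_i$. Moreover $y_iq_i-M_i\geq 2q_{f+1}\geq 4$ by \eqref{weight}, so $y_i\geq\ell_i(M_i)$. Hence $y_i\geq a_i$. If $i<f$, we obtain the claim for $i+1$ by deleting $y_i$ and adding $p(y_i-a_i)$ to $y_{i+1}$. For $i=f$ we get
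$$ M_f=nq_{f+1}+y_f\Delta_f\geq nq_f+2\Delta_f,\qquad M_{f+1}=nq_{f+1}+(y_f-a_f)\Delta_f ,$$
which gives both assertions.

{\bf b)} By (\ref{greedyprop}), the sequence $(a_1,\dotsc,a_{j-1},n,\dotsc,n)$ is admissible of type $j-1$. Its weight is $M$. \QED

\section{\bf The main result}\label{mainsec}

\subsection{Main Theorem, odd primes}\label{oddthm}
Let $p$ be odd and $b_e:=\max\{s_e,p-1\}$. For $i=e-1,\dotsc,1$ let $b_i$ be the least integer $\geq s_i$ such that $\rho_i(\un b)\geq\Delta_i$ or $\rho_i(\un b)=\Delta_i-2$. Let $\theta:=1$ if $r_e\geq p-2$ and $\rho_j=q_j-2$ for some $j\leq e$, and $\theta:=0$ otherwise. Then
$$ \sigma_0(G)=-p^e+\tfrac12w_1(\un b)-\theta .$$

\subsection*{Proof}
Put $\hat\rho_i:=\rho_i(\un b)>0$ and $F_i:=w_i(\un b)-2=b_iq_i-\hat\rho_i-2$. We have to show that $F_1-2\theta$ is the largest even integer outside $\W$. The minimality of $b_i$, or the choice of $b_e$, gives
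\begin{equation}\label{minimal}
b_i>s_i\quad\Longrightarrow\quad \hat\rho_i<q_i\ \textrm{ and }\ \hat\rho_i\neq q_i-2
\quad\Longrightarrow\quad q_i\nmid F_i .
\end{equation}
Since $\ell_i(F_i)=b_i-\lfloor\hat\rho_i/q_i\rfloor$, it follows that $\alpha_i(F_i)=b_i$. So $F_1$ has remainders $F_i$ and greedy entries $b_i$. By (\ref{holes}.i) and (\ref{greedyprop}) it is a hole of $P_1$.

{\bf i)} We show that every even $M>F_1$ lies in $\W$. We may assume that $M$ is a hole of $P_1$; let $a_i$ be its greedy entries.

Call $k<e$ special if $\hat\rho_k=\Delta_k-2$. Then $q_{k+1}\mid F_k$ and $q_k\nmid F_k$, so at most one index is special. At all other indices $b_i$ follows the rule $(\ast_0)$. As $M>F_1$, we infer from (\ref{holes}) that a special index $k$ exists, that $M_{k+1}\leq F_{k+1}$, and that $M_i>F_i$ for $i\leq k$. By (\ref{holes}.iii) we have
$$ \Psi_k(F_{k+1}-2)=F_k-2,\qquad \Psi_k(F_{k+1})=F_k+\Delta_k .$$
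Hence $M_{k+1}=F_{k+1}$ and $M_k=F_k+\Delta_k=b_kq_k$. In particular $b_k$ is even, and $b_k\geq v_k$.

If $k>1$, then $0<M_{k-1}-F_{k-1}=\Delta_k+(a_{k-1}-b_{k-1})\Delta_{k-1}$ gives $a_{k-1}\geq b_{k-1}$. Moreover
$$ (b_{k-1}-b_k)q_k+\Delta_k-2=\hat\rho_{k-1}\geq(p-1)q_k $$
gives $b_{k-1}-b_k\geq p-1\geq 2$. Thus $M\in\W$ by (\ref{critlem}.b).

{\bf ii)} We show that $F_1\in\W$ implies $\theta=1$. By (\ref{critlem}.a), some $j$ is critical for $F_1$. Then $q_i\mid F_i$ for all $i\geq j$, so $b_i=s_i$ for these $i$ by \eqref{minimal}. In particular $r_e\geq p-2$. Now $F_j=s_jq_j-\rho_j-2$ is a multiple of $q_j$ and is at least $(s_j-1)q_j$. This forces $\rho_j=q_j-2$.

{\bf iii)} Let $\theta=1$, with $\rho_j=q_j-2$. Then $b_e=s_e$. For $j\leq i<e$ we have $q_i\mid\rho_i+2$, so $\rho_i\geq q_i-2\geq\Delta_i$, and inductively $b_i=s_i$. Hence $F_j=(s_j-1)q_j$, and $s_j-1$ is even. If $j>1$, then
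$$ (b_{j-1}-s_j+1)q_j-2=\hat\rho_{j-1}\geq(p-1)q_j-2 $$
gives $b_{j-1}\geq(s_j-1)+2$. Thus $F_1\in\W$ by (\ref{critlem}.b).

It remains to exclude $F_1-2$. All of $F_1,\dotsc,F_e$ are divisible by $p$, and hence so are the numbers $\hat\rho_i+2$. Therefore \eqref{minimal} shows that $\hat\rho_i+2<q_i$ whenever $b_i>s_i$. As above, the remainders of $F_1-2$ are the numbers $F_i-2$. They are prime to $p$ for $i\leq e$, so no index is critical. Finally $F_e-2<(p-1)s_e$ is a hole of $P_e$. So $F_1-2\notin\W$ by (\ref{greedyprop}) and (\ref{critlem}.a). \QED

\subsection{Main Theorem, the prime $2$}\label{twothm}
Let $p=2$. For $\eta\in\{0,1\}$ define $\un b^\eta$ as follows, where $b_e^\eta:=s_e^\eta$ and the rules of (\ref{holes}.iii) refer to $\un c=\un s^\eta$. All further entries of $\un b^1$ follow the rule $(\ast_0)$. For $\un b^0$ there are three cases.

{\bf I)} There is $j\leq e$ such that $s_j$ is odd and $w_j(\un s^0)-2=(s_j-1)q_j$. Then all further entries follow the rule $(\ast_2)$.

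{\bf II)} Case I does not hold, and $\rho_k(\un s^0)=\Delta_k-2$ for some, necessarily unique, $k<e$. Then $b_i^0:=s_i^0$ for $i>k$. If $k=1$ or $r_{k-1}\geq 2$, let $b_k^0:=s_k$; otherwise let $b_{k-1}^0:=b_k^0:=s_k+1$. The remaining entries follow the rule $(\ast_0)$.

{\bf III)} Neither case holds. Then all further entries follow the rule $(\ast_0)$.

Let $\theta:=1$ in Case I and $\theta:=0$ otherwise. Then the largest even integer outside $\W$ is $F^0:=w_1(\un b^0)-2-2\theta$. If $r_e\geq 2$, the largest odd integer outside $\W$ is $F^1:=w_1(\un b^1)-2$. Consequently
$$ \sigma_0(G)=\begin{cases}
-2^e+\frac12w_1(\un b^0)-\theta, & \textrm{if } r_e=1,\\[0.3em]
-2^e+\frac12\big(\max\{w_1(\un b^0)-2\theta,\ w_1(\un b^1)\}-1\big), & \textrm{if } r_e\geq 2.
\end{cases} $$

\subsection*{Proof}
For $r_e\geq 2$, the odd weights form the set $P_1$ belonging to $\un c=\un s^1$. So the claim on $F^1$ follows from (\ref{holes}).

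We turn to even integers, and write $\un b:=\un b^0$. Note that $\Delta_i=q_{i+1}$. Put
$$ F_i:=w_i(\un b)-2-2\theta,\qquad E_i:=w_i(\un s^0)-2=s_i^0q_i-\rho_i(\un s^0)-2 .$$
Below, $M>F_1$ denotes a hole of $P_1$, with greedy entries $a_i$. We have to show that every such $M$ lies in $\W$, and that $F_1\notin\W$. We start with three observations.

{\bf A)} {\em The sequence $\un s^0$ satisfies $(\ast_0)$ at $i=e-1$, and at every $i<e$ with $\rho_i(\un s^0)\geq q_i-2$.} Indeed, $\rho_{e-1}(\un s^0)=2(s_{e-1}^0-s_e^0)+s_e^0\geq 2+\chi(s_{e-1}^0)$, and for $i\leq e-2$ we have $q_i-2\geq\Delta_i+2$.

{\bf B)} {\em If $q_j\mid E_j$, then $E_i=\Psi_i(E_{i+1})$ and $E_i-2=\Psi_i(E_{i+1}-2)$ for $j\leq i<e$. In particular $E_j$ is the largest hole of $P_j$.} Indeed, for these $i$ we have $q_i\mid\rho_i(\un s^0)+2$, so A) and (\ref{holes}) apply.

{\bf C)} {\em If $E_i=nq_i$ with an integer $n\geq v_i$, then Case I holds.} Indeed, $v_i\leq n<s_i^0$ shows that $s_i$ is odd. If $n=s_i-1$ we are done. Otherwise $n=s_i=s_e$ and $s_i^0=s_i+1$. Then $i<e$, because $E_e=s_e-1$. We get $E_{i+1}=(s_i-1)q_{i+1}$ with $s_{i+1}=s_i$ odd.

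{\bf Case I.} We have $j<e$, since $E_e<s_e$. By (\ref{holes}.iii) the $F_i$ are the remainders of $F_1$, and by B) we have $F_i=E_i-2$ for $i\geq j$. So $F_1$ is a hole of $P_1$. From $4\mid E_j$ we get $F_i\equiv 2\pmod 4$ for $i<e$, while $F_e<v_e$. Hence no index is critical, and $F_1\notin\W$ by (\ref{critlem}.a).

Next, $M_i>F_i$ for all $i\leq e$ by (\ref{holes}.ii), and $M_j\leq E_j$ by B). Thus $M_j=E_j=(s_j-1)q_j$. If $j>1$, then $M_{j-1}>F_{j-1}$ yields
$$ a_{j-1}\geq b_{j-1}\geq\ell_j(F_j+q_j)=\ell_j(s_jq_j-2)=s_j+1 ,$$
where the last step uses that $s_j$ is odd. As $s_{j-1}\geq 3$, we get $M\in\W$ from (\ref{critlem}.b).

{\bf Case II.} We have $q_{k+1}=\rho_k(\un s^0)+2\geq 4$. Since $q_{k+1}\mid E_k$ and $q_k\nmid E_k$, the index $k$ is unique. By \eqref{rho} we have $s_k^0=s_{k+1}^0$ and $E_{k+1}=(s_{k+1}^0-1)q_{k+1}$. By C) the number $s_{k+1}$ must be even, so $n:=s_k=s_{k+1}=s_k^0$ is even.

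By B), the largest hole of $P_{k+1}$ is $E_{k+1}=(n-1)q_{k+1}$. From (\ref{fibreprop}) we get
$$ \Phi_k^{-1}(E_{k+1})=\{E_k,\ nq_k\},\qquad \Psi_k(E_{k+1}-2)=E_k-2 ,$$
where $E_k=nq_k-q_{k+1}$. So $E_k$ and $nq_k$ are the two largest holes of $P_k$. Both have the subsequent remainders $E_{k+1},\dotsc,E_e$, and by C) these give no critical index.

Let first $k=1$ or $r_{k-1}\geq 2$, so that $F_k=E_k$. As $q_k\nmid F_k$, no index is critical for the hole $F_1$, whence $F_1\notin\W$. Moreover $M_k>F_k$ forces $M_k=nq_k$. If $k>1$, then $a_{k-1}\geq s_{k-1}\geq n+2>2$. So $M\in\W$ by (\ref{critlem}.b).

Let now $k>1$ and $s_{k-1}\leq n+1$, so that $F_k=nq_k$ and $F_{k-1}=(2n+1)q_k$. We have $\ell_k(nq_k)=n+1$ and $\ell_k((n+1)q_k)=n+2$, as well as $\ell_k(E_k+q_k)\leq n+1$. Hence
$$ \Phi_{k-1}^{-1}(nq_k)=\{F_{k-1},\ F_{k-1}+q_k\},\qquad \Psi_{k-1}(E_k)<F_{k-1} .$$
Thus $M_{k-1}>F_{k-1}$ forces $M_k=nq_k$ and $a_{k-1}=n+2$. So $M\in\W$ by (\ref{critlem}.b). As $q_{k-1}\nmid F_{k-1}$, the only critical index for the hole $F_1$ is $k$. But $F_{k-1}<(2n+2)q_k=v_kq_{k-1}+2\Delta_{k-1}$, so $F_1\notin\W$ by (\ref{critlem}.a).

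{\bf Case III.} By (\ref{holes}), $F_1$ is the largest hole of $P_1$, and its remainders are the $F_i$. It suffices to show that no index is critical. Assume that $i$ is. By C) there is $k\geq i$ with $b_k>s_k^0$, and we choose $k$ maximal.

Then $\un s^0$ violates $(\ast_0)$ at $k$. So $\rho_k(\un s^0)+2<q_{k+1}+4$, and $q_{k+1}\geq 4$ by A). On the other hand $q_{k+1}$ divides $F_{k+1}=E_{k+1}$, hence divides $\rho_k(\un s^0)+2$. Therefore $\rho_k(\un s^0)+2=q_{k+1}$, which is the condition of Case II, a contradiction. \QED

\section{\bf Groups without spectral gap}\label{gapsec}

Recall that $\rho_i=1+\sum_{j=i}^e r_jp^{e-j}$. If $G$ has no spectral gap, then $\mathrm{sp}_0(G)=\frac12(m-D)-p^e+\frac1\epsilon\N_0$, in the notation of (\ref{minprop}).

\subsection{Theorem}\label{gapthm}
{\bf a)} Let $p$ be odd or $r_e=1$. Then $\mu_0(G)=\sigma_0(G)$ if and only if $r_e\geq p-2$ and, for all $i<e$,
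$$ \rho_i+2\geq\begin{cases} p^{e-i+1}, & \textrm{if } s_i \textrm{ is odd},\\ (p-1)p^{e-i}, & \textrm{if } s_i \textrm{ is even}.\end{cases} $$

{\bf b)} Let $p=2$ and $r_e\geq 2$, and let $z$ be the number of $i\leq e$ with $s_i=s_e$. Then $\mu_0(G)=\sigma_0(G)$ if and only if, for all $i<e$,
$$ \rho_i\geq\begin{cases} 2^{e-i+1}-1, & \textrm{if } s_i \textrm{ is odd},\\ 2^{e-i}+3, & \textrm{if } s_i \textrm{ is even},\end{cases} $$
and in addition either $z=1$, or $z=2$ and $\rho_j=2^{e-j+1}+1$ for some $j<e$ with $s_j$ odd.

\subsection*{Proof}
{\bf a)} For $p=2$ we have $\un s^0=\un s$, and we write $\un b:=\un b^0$. By Section \ref{mainsec} and (\ref{minprop}), there is no gap if and only if $(w_1(\un b)-m)+D\leq 2\theta$. Here $\un b\geq\un s$ componentwise, and $D$ is even. If $\theta=1$ then $D\geq 2$. If $\un b=\un s$ and $D=2$, then $\theta=1$. So there is no gap if and only if $\un b=\un s$ and $D\leq 2$.

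We have $b_e=s_e$ if and only if $r_e\geq p-2$. Given this, $D\leq 2$ is equivalent to the inequalities for odd $s_i$. Assume these. They imply $(\ast_0)$ for $\un s$ at the indices concerned; for $p=2$ see observation A) above. It remains to show that $\un b=\un s$ is then equivalent to $\rho_i+2\geq\Delta_i$ for all $i<e$ with $s_i$ even.

For these $i$ the number $\rho_i$ is even. So the equivalence is immediate from the definition of $\un b$ for odd $p$, and in Cases I and III for $p=2$. In Case II it is immediate if $k=1$ or $r_{k-1}\geq 2$, since equality $\rho_i+2=\Delta_i$ occurs only at $k$. Otherwise $\un b\neq\un s$, and $\rho_{k-1}+2=r_{k-1}q_k+q_{k+1}$ with $r_{k-1}\leq 1$ violates the inequality required at $k-1$.

{\bf b)} There is no gap if and only if $F^0<m-D$ and $F^1<m-D$. The number $m^\eta:=w_1(\un s^\eta)$ equals $m$ if $\eta\equiv s_e\pmod 2$, and $m+2^z-1$ otherwise. We have $F^1\geq m^1-2$ and $F^0\geq m^0-2-2\theta$. So if there is no gap, then either $z=1$, or $z=2$, $s_e$ is odd and $\theta=1$. For $z=2$ and $s_e$ odd we have $w_j(\un s^0)=w_j(\un s)+3$ for $j<e$. Then $\theta=1$ means that $\rho_j=q_j+1$ for some $j<e$ with $s_j$ odd, an equation which in turn forces $s_e$ to be odd. So the additional condition is necessary, and we assume it from now on.

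Then $s_i^1=s_i$ for $i<e$. Moreover $m^1$ is the odd one of $m$ and $m+1$, and $\rho_i(\un s^1)$ is the odd one of $\rho_i$ and $\rho_i-1$ for $i<e$. As $D$ is even if $s_e$ is, we have $F^1<m-D$ if and only if $\un b^1=\un s^1$ and $D\leq 1$. The condition $D\leq 1$ amounts to the inequalities for odd $s_i$, and these imply $(\ast_0)$ for $\un s^1$ at the indices concerned. For even $s_i$ and $i<e$, condition $(\ast_0)$ reads $\rho_i(\un s^1)\geq\Delta_i+2$, that is $\rho_i\geq\Delta_i+3$. Hence the stated inequalities are equivalent to $F^1<m-D$.

They also imply $F^0<m-D$. Indeed, for $i\leq e-2$ they give
$$ \rho_i(\un s^0)+2\theta\geq\rho_i-1\geq\Delta_i+2 .$$
Together with observation A), this excludes Case II and shows that $\un b^0=\un s^0$. So $F^0=m^0-2-2\theta\leq m-1\leq m-D$. Finally $F^0\neq m-D$, because $m-D\in\W$. \QED

\section{\bf Examples}\label{exsec}

\subsection{Large and small invariants}
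If $G$ has large invariants, induction with \eqref{rho} gives $\rho_i\geq q_i-1$ for all $i$. For $p=2$ and $r_e\geq 2$ it even gives $\rho_i\geq q_i+1$, and $z=1$. So there is no gap, and $D=0$. This is \cite[Thm.6.2(a)]{ms}.

If $p$ is odd and $G$ has small invariants, induction gives $b_i=(e-i+1)(p-1)$ and $\rho_i(\un b)=q_i-1$, and we have $\theta=0$. Hence $\sigma_0(G)=\frac12\big((e(p-1)-3)p^e+1\big)$, as in \cite{km,tal}.

The group $\Z_{81}^9$ belongs to neither class. Here $\un b=(13,11,10,10)$ and $\theta=0$, so $\sigma_0=409$, whereas $\mu_0=319$.

\subsection{Homocyclic groups}
Let $G\cong\Z_{p^e}^r$ with $e\geq 2$, so that $s_i=\rho_i=r+1$. These groups never have large invariants. For odd $p$, there is no gap if and only if $r\geq p^e-3$ for even $r$, and $r\geq p^e-p^{e-1}-3$ for odd $r$. The correction $\theta=1$ does occur: for $\Z_9^6$ we get $\mu_0=\sigma_0=18$, while $\frac12m-p^e=19$. For $p=2$, the only groups of this kind without gap are $\Z_4$, $\Z_8$ and $\Z_4^4$.

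\subsection{Some $2$-groups}
All cases of (\ref{twothm}) occur, as the following table shows. Its first three rows agree with the spectra computed in \cite[(8.5)]{ms}.
$$ \begin{array}{|l|c|c|c|c|}
\hline
G & \un s & \textrm{case} & \un b^0 & \sigma_0(G) \\
\hline\hline
\Z_4^2 & (3,3) & \textrm{III} & (4,4) & 3/2 \\
\Z_2\oplus\Z_8 & (3,2,2) & \textrm{I} & (3,2,2) & 0 \\
\Z_{16} & (2,2,2,2) & \textrm{II} & (3,3,2,2) & 5 \\
\Z_4\oplus\Z_{16} & (3,3,2,2) & \textrm{I} & (4,3,2,2) & 8 \\
\Z_2^2\oplus\Z_{16} & (4,2,2,2) & \textrm{II} & (4,2,2,2) & 7 \\
\hline
\end{array} $$

\subsection{Groups with equal spectra}
Talu \cite{tal} conjectured that for odd $p$ the spectrum determines $G$. This was disproved in \cite[(7.2)]{ms} with groups having large invariants, the smallest pair given there for $p=3$ having order $3^{23}$. By (\ref{gapthm}), the same construction applies to more groups. For instance, $\Z_9^7\oplus\Z_{27}^2$ and $\Z_3^5\oplus\Z_{27}^5$ both have order $3^{20}$, exponent $27$ and reduced spectrum $96+\N_0$, so their spectra coincide.

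\end{document}
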